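# The half-line and the line have the same critical temperature for every ferromagnetic Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Johansson and Öberg proved that the FK-Ising models on $\mathbb N$ and $\mathbb Z$ with interaction $r^{-\alpha}$ have the same critical point when $1<\alpha<2$, and asked about $\alpha=2$. We prove equality for every summable nonnegative interaction. For inverse-square interactions we prove it for every cluster weight $q\ge1$. We also show that the Aizenman–Newman inequality for inverse-square percolation is an equality at the critical point.

## 1. Introduction

Let $J(r)\ge0$, $r\ge1$, be summable, and put $J_{xy}=J(|x-y|)$. Fix $q\ge1$. For an integer interval $V$, let $\nu^V_\beta$ be the free random-cluster measure with cluster weight $q$ and edge parameters $1-e^{-\beta J_{xy}}$. For $V=\mathbb N=\{0,1,\dots\}$ and $V=\mathbb Z$ this is an increasing limit, and as in [BJÖ] we set
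$$\beta_c^V=\sup\{\beta:\nu_\beta^V(\text{there is an infinite cluster})=0\}.$$

Let $\theta(\beta)$ be the percolation probability of the wired measure on $\mathbb Z$, and let $\beta_c=\inf\{\beta:\theta(\beta)>0\}$. For $q=2$, $\theta(\beta)$ is the spontaneous magnetization of the Ising chain with couplings $\beta J/2$. By monotonicity,
$$\beta_c\le\beta_c^{\mathbb Z}\le\beta_c^{\mathbb N}.$$

### Previous results

Johansson, Öberg and Pollicott [JOP] proved $\beta_c^{\mathbb N}\le8\beta_c^{\mathbb Z}$ for the Dyson model. Berger, Johansson and Öberg [BJÖ] proved $\beta_c^{\mathbb N}=\beta_c^{\mathbb Z}$ for $J(r)=r^{-\alpha}$, $1<\alpha<2$, and all $q\ge1$. The case $\alpha=2$ is their Problem 1.

Suppose that $r^2J(r)\to B\in(0,\infty)$. Then for every $q\ge1$,
$$\beta_c<\infty\qquad\text{and}\qquad\beta_cB\,\theta(\beta_c)^2\ge1.\tag{1}$$
This is due to Newman–Schulman [NS] and Aizenman–Newman [AN] for $q=1$, and to Aizenman, Chayes, Chayes and Newman [ACCN] in general; see also [DGT]. Imbrie and Newman [IN] asked whether equality holds in (1).

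In a recent preprint, Bhattacharya [Bh] proves this equality for $q=2$, using tools specific to the Ising model. He also obtains giant clusters in a sequence of free intervals. Combined with a renormalization such as Proposition 13 below, that would give the case $r^2J(r)\to B$ of our Theorem 1.

Wang, Li, Chen and Yao [WLCY] recently characterized the summable $J$ for which the Ising chain has $\beta_c<\infty$. Their class includes very irregular interactions, such as some supported on the powers of $2$.

### New results

**Theorem 1.** *Let $q=2$. For every summable $J\ge0$, we have $\beta_c^{\mathbb N}=\beta_c^{\mathbb Z}=\beta_c$.*

No regularity, monotonicity or lower bound on $J$ is assumed. In particular, the half-line Ising model has more than one Gibbs measure at every $\beta>\beta_c$.

**Theorem 2.** *Let $r^2J(r)\to B\in(0,\infty)$. For every real $q\ge1$, we have $\beta_c^{\mathbb N}=\beta_c^{\mathbb Z}=\beta_c$.*

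Either theorem solves Problem 1 of [BJÖ], and their proofs are independent. The second method also answers the Imbrie–Newman question for percolation.

**Theorem 3.** *Let $q=1$ and $r^2J(r)\to B\in(0,\infty)$. Then $\beta_cB\,\theta(\beta_c)^2=1$.*

We do not decide whether the half-line percolates at $\beta_c$ itself.

### Ideas and credit

To prove Theorem 1, we weaken the plus boundary field of an interval, spread it uniformly over the interval, and then reduce its total to a constant. The last two steps are paid for by an arbitrarily small increase of $\beta$. Weakening a boundary field by Lee–Yang analyticity is an old device; see [MMP], and its uses in [Bo, Bh]. Summing a Ginibre inequality along paths follows Lebowitz and Pfister [LP]. Trading one parameter for another is in the spirit of [AG].

For Theorems 2 and 3, we use that the boundary of an interval has only logarithmic total coupling, so its influence is bounded at infinitely many scales. A related selection of scales appears in [Bh]. The final renormalization adapts that of Duminil-Copin, Garban and Tassion [DGT].

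Throughout, we write
$$F(t)=\sum_{r>t}J(r),\qquad E(t)=\sum_r\min(r,t)J(r)=\int_0^tF(u)\,du.$$
The function $E$ is concave, $E(t)=o(t)$, and $tF(t)\le E(t)$.

## 2. Proof of Theorem 1

Fix $\beta$ with $m:=\theta(\beta)>0$, and fix $\delta>0$. It suffices to show that $\nu^{\mathbb N}_{\beta+2\delta}$ percolates. Put $b_0=\beta/2$ and $\mu=m/4$.

There is no phase transition when $\sum rJ(r)<\infty$ [Ru]. Hence $E(t)\to\infty$, and $J$ has infinite support. Fix $r_0$ with $J(r_0)>0$.

Let $V=[0,N)$ and $h_x=\sum_{y\in\mathbb Z\setminus V}J_{xy}>0$. For an integer $R$ chosen below, let $\pi_x=1$ if $x<R$ or $x\ge N-R$, and $\pi_x=0$ otherwise. Consider the Ising measure $\langle\cdot\rangle$ on $\{\pm1\}^V$ with weight
$$\exp\Big(b\sum_{x<y}J_{xy}\sigma_x\sigma_y+\sum_x(sh_x+\eta+\pi_x)\sigma_x\Big),\qquad b,s,\eta\ge0.$$
Write $M_x=M_x(b,s,\eta)=\langle\sigma_x\rangle$, and write $\langle\,\cdot\,;\cdot\,\rangle$ for covariance.

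We use three classical facts about ferromagnets.

- **GKS.** With nonnegative fields, $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A;\sigma_B\rangle\ge0$, where $\sigma_A=\prod_{x\in A}\sigma_x$.
- **GHS** [GHS]. With nonnegative fields, the third cumulant $u_3(z,x,y)$ of $\sigma_z,\sigma_x,\sigma_y$ is nonpositive.
- **Lee–Yang** [LY]. The partition function is nonzero if every field has positive real part.

### 2.1 Weak boundary fields

**Lemma 4.** *In a finite ferromagnet, let the fields be $a_x+\zeta a'_x$, with $a_x\ge0$ and $a_x'>0$. Then $g(\zeta)=\langle\sigma_z\rangle$ is holomorphic on $\{\operatorname{Re}\zeta>0\}$, and $\operatorname{Re}g\ge0$ there. For real $\zeta>0$, we have $|g''(\zeta)|\le4/\zeta^2$.*

*Proof.* Holomorphy follows from Lee–Yang. Adding a field $t$ at $z$ multiplies the partition function by $\cosh t+g\sinh t$. Hence $g\ne-\coth t$ whenever $\operatorname{Re}t>0$, which excludes every point of the open left half-plane except $-1$. So the set $\{\operatorname{Re}g<0\}=\{g=-1\}$ is open and closed. It misses the positive axis and is therefore empty.

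Carathéodory's coefficient inequality on the disc with centre $\zeta$ and radius $\zeta$ gives $\frac12\zeta^2|g''(\zeta)|\le2g(\zeta)\le2$. ∎

**Lemma 5.** *For every $s_0>0$ there is $R$ such that $M_x(b_0,s_0,0)\ge2\mu$ for all $N$ and all $x\in V$.*

*Proof.* First omit the field $\pi$. Take intervals $V_k$ and points $x_k\in V_k$ with $\operatorname{dist}(x_k,\mathbb Z\setminus V_k)\to\infty$. Let $g_k(s)$ be the magnetization at $x_k$ with $b=b_0$ and $\eta=0$.

Fix a real $s\ge b_0$. The value $s=b_0$ gives plus boundary conditions, so $g_k(s)\ge m$. For an upper bound, freeze to $+1$ all spins outside $[x_k-\ell,x_k+\ell]$. The field $sh$ tends to zero on this window, so
$$\limsup_k g_k(s)\le\langle\sigma_0\rangle^+_{[-\ell,\ell]}.$$
Letting $\ell\to\infty$ shows that $g_k(s)\to m$.

By Lemma 4, the functions $1/(1+g_k)$ are holomorphic and bounded by $1$ on the right half-plane. Vitali's theorem now gives $g_k(s_0)\to m$. Thus there is $R$ such that the magnetization is at least $m/2$ whenever $R\le x<N-R$.

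Restoring $\pi$ preserves this bound, and gives $M_x\ge\tanh1>m/2$ at the other sites. ∎

### 2.2 Trading fields for couplings

From now on $N=4T^2$, where $T\ge r_0$ is an integer. For $0<v\le T$ put
$$E_T(v)=\sum_{r\le T}\min(r,v)J(r)=E(v)-vF(T).$$
This is nondecreasing in $v$.

**Lemma 6.** *Suppose that $\min_xM_x\ge\mu$. Then for every $z\in V$,*
$$\partial_sM_z\le\frac2{\mu^2}\,\partial_bM_z+\frac{4E(N)}{\mu N}\,\partial_\eta M_z.\tag{2}$$
*If also $\eta>0$ and $1\le v\le T$, then*
$$\eta\,\partial_\eta M_z\le C\Big(\frac{\eta v^2}{E_T(v)}\,\partial_bM_z+\frac1{\eta v^2}\Big),\tag{3}$$
*where $C$ depends only on $J$ and $\mu$.*

*Proof.* Put $c(x)=\langle\sigma_z;\sigma_x\rangle$ and $D(x,y)=\langle\sigma_z;\sigma_x\sigma_y\rangle$. Both are nonnegative. Let $D_r$ be the sum of $D(x,x+r)$ over $x,x+r\in V$. Then
$$\partial_\eta M_z=\sum_xc(x),\qquad\partial_bM_z=\sum_rJ(r)D_r.$$

*Two path inequalities.* If $\sigma'$ is an independent copy of $\sigma$, Ginibre's inequality [Gi] gives
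$$\big\langle(\sigma_z-\sigma_z')(\sigma_A-\sigma'_A)(\sigma_B+\sigma'_B)\big\rangle\ge0.$$
Indeed, with $t_x=\sigma_x\sigma'_x$ the product equals $\sigma_z\sigma_A\sigma_B(1-t_z)(1-t_A)(1+t_B)$, and given $t$ the spins $\sigma$ form a ferromagnet with nonnegative fields.

Expand this inequality, and do the same with $A$ and $B$ exchanged. We obtain
$$\langle\sigma_z;\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle\,|\varphi(A)-\varphi(B)|,\qquad\varphi(A):=\frac{\langle\sigma_z;\sigma_A\rangle}{\langle\sigma_A\rangle}.$$

Let $x_0,\dots,x_k\in V$. Apply the last inequality with $\sigma_A=\sigma_{x_i}$ and $\sigma_B=\sigma_{x_{i+1}}$, and sum over $i$. Then do the same with $\sigma_A=\sigma_{x_0}\sigma_{x_i}$ and $\sigma_B=\sigma_{x_0}\sigma_{x_{i+1}}$, whose means are at least $\mu^2$. Since $\varphi(\emptyset)=0$, the results are
$$c(x_0)\le\mu^{-1}c(x_k)+\mu^{-2}\sum_{i<k}D(x_i,x_{i+1}),\tag{4}$$
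$$D(x_0,x_k)\le\mu^{-4}\sum_{i<k}D(x_i,x_{i+1}).\tag{5}$$

*Proof of (2).* With $x$ ranging over $V$,
$$\partial_sM_z=\sum_rJ(r)\Big(\sum_{x<r}c(x)+\sum_{x\ge N-r}c(x)\Big).$$
Let $r\le N$ and $x<r$. The progression $x,x+r,x+2r,\dots$ has at least $N/(2r)$ points in $V$. Apply (4) along it and average over the last point. These progressions partition $V$, so
$$\sum_{x<r}c(x)\le\frac{2r}{\mu N}\,\partial_\eta M_z+\mu^{-2}D_r.$$
For $r>N$ the left side equals $\partial_\eta M_z$. The right end of $V$ is treated in the same way. Summing against $J(r)$ gives (2).

*Proof of (3).* By averaging, there is $r\le T$ such that, with $a=\min(r,v)$,
$$D_r/a\le\partial_bM_z/E_T(v).$$
Consider the set
$$P=\{ir_0+kr:\ i,k\in\mathbb N,\ ir_0<a,\ k<v^2/a\}.$$
The listed elements are distinct because $a\le r$, so $|P|\ge v^2/r_0$. Each is smaller than $a+v^2r/a\le2T^2=N/2$.

For $w\in P$, put $x^w=x+w$ if $x<N/2$, and $x^w=x-w$ otherwise. Join $x$ to $x^w$ inside $V$ by $i$ steps of length $r_0$ followed by $k$ steps of length $r$. By (5),
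$$\sum_xD(x,x^w)\le2\mu^{-4}\Big(vD_{r_0}+\frac{v^2}aD_r\Big)\le C'\frac{v^2}{E_T(v)}\,\partial_bM_z.\tag{6}$$
The last step uses $D_{r_0}\le\partial_bM_z/J(r_0)$ and $E_T(v)\le vF(0)$.

On the other hand,
$$D(x,y)=M_yc(x)+M_xc(y)+u_3(z,x,y)\ge\mu c(x)-|u_3(z,x,y)|.$$
By GHS and Lemma 4,
$$\sum_{x,y}|u_3(z,x,y)|=|\partial_\eta^2M_z|\le4/\eta^2.$$
The ordered pairs $(x,x^w)$ are all distinct. Averaging over $w$ therefore gives
$$\frac1{|P|}\sum_{w\in P}\sum_xD(x,x^w)\ge\mu\,\partial_\eta M_z-\frac{4r_0}{\eta^2v^2}.$$
Together with (6), this proves (3). ∎

### 2.3 Choosing the length of the interval

**Lemma 7.** *Put $\tau=T/\sqrt{E(T^2)}$. Along some sequence of integers $T\to\infty$,*
$$E_T(\tau)\to\infty\qquad\text{and}\qquad I(T):=\int_\tau^T\frac{dv}{v\sqrt{E_T(v)}}\to0.$$

*Proof.* Since $E(t)=o(t)$, we have $\tau\to\infty$. At least one of the following three cases occurs.

*Case 1: $F(n)>n^{-1/2}$ for all integers $n\ge n_0$.* The positive sequence $F(n)-n^{-1/2}$, $n\ge n_0$, tends to zero. So it attains a running minimum at infinitely many $T$. For such $T$ and real $t\in[n_0,T]$,
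$$F(t)-F(T)\ge t^{-1/2}-T^{-1/2}.$$
Integrating gives $E_T(v)\ge\sqrt v-2\sqrt{n_0}$ for $n_0\le v\le T$. Both claims follow.

*Case 2: $F(T)\le T^{-1/2}$ for infinitely many integers $T$, and $E(t)\ge(\log_2t)^4$ for all large $t$.* For these $T$ and $1\le v\le T$,
$$E_T(v)\ge E_T(\sqrt v)\ge E(\sqrt v)-1.$$
Both claims follow because $\int^\infty dv/(v\log^2v)<\infty$.

*Case 3: $E(t)<(\log_2t)^4$ for arbitrarily large $t$.* Put $t_k=2^{4^k}$. The positive sequence $4^{-5k}E(t_k)$ has lower limit zero. Take $k$ at which it attains a running minimum, and let $T=\sqrt{t_k}$, so that $\sqrt T=t_{k-1}$. Then
$$E(T^2)\le4^5E(\sqrt T),\qquad E(T^2)=O(\log^5T).$$
For large $T$ this implies $F(T)\le T^{-1/2}$ and $\tau\ge\sqrt T$. Hence
$$E_T(\tau)\ge E(\sqrt T)-1\ge4^{-5}E(T^2)-1\to\infty.$$
Finally, $I(T)\le\frac12E_T(\tau)^{-1/2}\log E(T^2)\to0$. ∎

### 2.4 Completion of the proof

Choose the constants in the following order.

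1. Take $0<s_0\le\mu/4$ with $2s_0/\mu^2\le\delta/2$, and take $R$ from Lemma 5.
2. Take $A\ge1$ with $C/A\le\mu/3$, where $C$ is the constant in (3).
3. Take any sufficiently large $T$ from Lemma 7. We require $E(T^2)\ge A$, $\tau\ge1$, $E_T(\tau)\ge1$ and $2CI(T)\le\min(\delta/2,\mu/3)$.

We move $(b,s,\eta)$ along a path starting at $(b_0,s_0,0)$, where $\min_xM_x\ge2\mu$. We will see that, as long as $\min_xM_x\ge\mu$, no $M_z$ falls more than $2\mu/3$ below its initial value. By continuity, Lemma 6 then applies along the whole path.

**Spreading the field.** Decrease $s$ to $0$ at unit speed. At the same time, increase $b$ at speed $2/\mu^2$ and $\eta$ at speed $4E(N)/(\mu N)$. By (2), no $M_z$ decreases. At the end, $b\le b_0+\delta/2$ and
$$\eta\le E(N)/N\le E(T^2)/T^2=\tau^{-2}.$$
Now raise $\eta$ to $\tau^{-2}$. By GKS, this does not decrease any $M_z$.

**Reducing the field.** For $A/T^2\le\eta\le\tau^{-2}$, put
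$$H=E_T(\eta^{-1/2})^{1/2}\ge1,\qquad v=\min\{T,(H/\eta)^{1/2}\}.$$
Then $v\ge\eta^{-1/2}\ge1$, so $E_T(v)\ge H^2$. Also $\eta v^2\le H$. Thus (3) gives
$$\eta\,\partial_\eta M_z\le\frac CH\,\partial_bM_z+\frac CH+\frac C{\eta T^2}.$$
Decrease $\eta$ from $\tau^{-2}$ to $A/T^2$, while increasing $b$ according to $db=C|d\eta|/(H\eta)$. Over this range, $\int d\eta/(H\eta)\le2I(T)$. So $b$ increases by at most $\delta/2$, and each $M_z$ decreases by at most $2CI(T)+C/A\le2\mu/3$.

**Conclusion.** Using GKS once more, we have $M_z(b_0+\delta,0,4A/N)\ge\mu$ for every $z\in V$.

Let $G(z,x)=\nu^{\mathbb N}_{\beta+2\delta}(z\leftrightarrow x)$. By the Edwards–Sokal coupling and domain monotonicity, $G$ bounds from above the zero-field two-point function in $V$ at $b=b_0+\delta$. By GHS, the magnetization is concave along rays of nonnegative fields, so it is bounded by its linearization at zero field. Therefore
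$$\mu\le\frac{4A}N\sum_{x=0}^{N-1}G(z,x)+\sum_{x=N-R}^{N-1}G(z,x)+\sum_{x=0}^{R-1}G(z,x).$$
Here $A$ and $R$ do not depend on $N$ or $z$.

Suppose that $\nu^{\mathbb N}_{\beta+2\delta}$ does not percolate. Then $G(z,x)\to0$ as $x\to\infty$, for each fixed $z$. Letting $N\to\infty$ along our sequence gives $\mu\le\sum_{x<R}G(z,x)$ for every $z$. Letting $z\to\infty$ gives $\mu\le0$, a contradiction. ∎

## 3. Inverse-square interactions: giant clusters in free intervals

For the rest of the paper, $q\ge1$ is arbitrary. After rescaling $\beta$, we assume $r^2J(r)\to1$. Then $E(t)=O(\log t)$. Put
$$p_\beta(n,\rho)=\nu_\beta^{[0,2n)}(\text{no cluster has at least }2\rho n\text{ vertices}).$$

### 3.1 Preliminaries

Given a finite vertex set and couplings $K_e\in[0,\infty]$, let $\mathbb E_K$ denote expectation for independent edges with probabilities $1-e^{-K_e}$. Let $\phi_K$ be this law tilted by $q^{k(\omega)}$, where $k(\omega)$ is the number of clusters. Parallel edges may be merged by adding their couplings. Write $\omega[Q]$ for the graph induced on $Q$.

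For a finite interval $I$, add a ghost vertex $g$. The *left field* couples each $x\in I$ to $g$ with strength $\beta\sum_{y<\min I}J_{xy}$. The *right field* is its mirror image. Let $\phi^{11}_{I,\beta}$, $\phi^{10}_{I,\beta}$, $\phi^{01}_{I,\beta}$, $\phi^{00}_{I,\beta}$ have couplings $\beta J$ in $I$ and, respectively, both fields, the left field only, the right field only, and neither. Paths may pass through $g$.

We use these standard facts [ACCN, Gr].

- The measure $\phi_K$ is stochastically increasing in $K$, and is dominated by the independent measure.
- Let $Q\subset I$ be an interval. Under any of the four measures, condition on the edges with no endpoint in $Q$. Then $\omega[Q]$ dominates $\nu_\beta^Q$. The edges meeting $Q$, with all outside vertices identified with $g$, are dominated by $\phi^{11}_{Q,\beta}$.
- We have $\phi^{11}_{[-\ell,\ell],\beta}(0\leftrightarrow g)\downarrow\theta(\beta)$ as $\ell\to\infty$. In particular, $\theta$ is right-continuous.

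**Lemma 8.** *Let $\rho>\theta(\beta_1)$. There are $r,c>0$ such that the following holds under each of the four measures, for all $\beta\le\beta_1$ and all sufficiently long intervals $D\subset I$. With probability at least $1-e^{-c|D|}$, at most $\rho|D|$ vertices of $D$ lie in clusters that contain $g$ or have at least $r$ vertices.*

*Moreover, under $\phi^{11}_{I,\beta}$, the fraction of $D$ connected to $g$ tends to $\theta(\beta)$ in probability as $|D|\to\infty$, uniformly in $I\supset D$.*

*Proof.* Choose $\ell$ with $\rho':=\phi^{11}_{[-\ell,\ell],\beta_1}(0\leftrightarrow g)<\rho$, and put $r=2\ell+2$. Tile $D$ by blocks $Q$ of length $L$, leaving fewer than $L$ vertices over. A counted vertex of $Q$ is of one of two kinds.

In the first kind, its cluster in $\omega[Q]$ has at least $r$ vertices. The numbers of such vertices in the different blocks are dominated by independent bounded variables, each with mean at most $\rho'L+2\ell$.

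In the second kind, its cluster in $\omega[Q]$ is smaller but meets an open edge leaving $Q$. Each such edge accounts for at most $2r$ vertices. The number of these edges is dominated by a sum of independent Bernoulli variables with mean at most $2\beta_1|D|E(L)/L$.

Take $L$ large and apply Chernoff bounds. This proves the first claim. The second follows from the first, because each vertex is connected to $g$ with probability at least $\theta(\beta)$. ∎

**Lemma 9.** *Let $h$ be a family of finite ghost couplings. For $e=\{x,y\}$ put*
$$\Delta_K(e)=\phi_{K+h}(x\leftrightarrow y)-\phi_K(x\leftrightarrow y)\ge0.$$
*Let $K_j(t)=K_j(0)+tK_j'$, $0\le t\le1$, be finitely many paths with $0\le K'_j<\infty$. Suppose that, in some order, each starts at or above the end of the previous one. Then*
$$\sum_j\int_0^1\sum_eK'_{j,e}\,\Delta_{K_j(t)}(e)\,dt\le\sum_xh_x.$$

*Proof.* For any function $f$, Russo's formula reads
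$$\partial_{K_e}\mathbb E_Kf=\mathbb E_K[f(\omega\cup e)-f(\omega)].\tag{7}$$
Put $\Psi(K)=-\frac q{q-1}\log\mathbb E_Kq^{k(\omega)}$ if $q>1$, and $\Psi(K)=-\mathbb E_Kk(\omega)$ if $q=1$. In both cases, (7) gives $\partial_{K_e}\Psi=\phi_K(x\not\leftrightarrow y)$.

Hence $\Psi(K+h)-\Psi(K)$ takes values in $[0,\sum_xh_x]$, and its partial derivatives are $-\Delta_K(e)\le0$. It extends continuously to infinite couplings. The left side of the claim is its total decrease along the paths. ∎

The next lemma says that splitting an evenly spread set costs a bounded-below amount at every scale.

**Lemma 10.** *Divide an interval of length $n$ into $2^k$ equal subintervals, and let $a>0$. Let $S_1,S_2$ be disjoint subsets, each with at least $an$ points. Suppose that their union has density at least $2a$ in each subinterval. Then*
$$\sum_{\substack{x\in S_1,\ y\in S_2\\|x-y|>a2^{-k}n/4}}|x-y|^{-2}\ge\frac{a^2k}{11}.$$

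*Proof.* For $0\le l\le k$, tile the interval by windows of length $w=2^{-l}n$. Every window contains at least $aw$ points of $S_1$ or at least $aw$ points of $S_2$. Both kinds of window occur, so some window of the first kind is equal or adjacent to one of the second kind. This gives at least $a^2w^2/2$ pairs in $S_1\times S_2$ whose distance lies in $(aw/4,2w)$.

Give each such pair weight $(2w)^{-2}$, and sum over $l$. The total weight is at least $(k+1)a^2/8$. A pair at distance $d$ receives total weight at most $\frac43d^{-2}$. Since $3/32>1/11$, the claim follows. ∎

In the next two proofs, $\Lambda\ge4$ is a power of $2$, and
$$I_j=[0,\Lambda^j),\qquad B_j=[\Lambda^{j-1},\Lambda^j-\Lambda^{j-1}),\qquad n=|B_j|=(1-2/\Lambda)|I_j|.$$
The interval $B_j$ is symmetric in $I_j$ and disjoint from $I_{j-1}$. The left field on $I_L$ has total strength $\beta E(\Lambda^L)=O(L)$.

### 3.2 All cluster weights

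**Proposition 11.** *If $0<\rho<\theta(\beta)$ and $\delta>0$, then $\liminf_{n\to\infty}p_{\beta+2\delta}(n,\rho)=0$.*

*Proof.* Let $\mathcal D_j(k,\rho)$ be the increasing event that a single cluster has density at least $\rho$ in each of the $2^k$ equal parts of $B_j$. Call a sequence of measures, indexed by infinitely many $j$, *dense* if $\mathcal D_j(k,\rho)$ has probability tending to $1$ for every $k$ and every $\rho<\theta(\beta)$. By Lemma 8, the sequence $\phi^{11}_{I_j,\beta}$ is dense.

*Claim. If $\phi_{K_j+h}$ is dense and $\sum_{e\subset B_j}J_e\Delta_{K_j}(e)\le C$, then $\phi_{K_j}$ is dense.*

Couple the two measures so that $\omega^-\subset\omega^+$. Fix $k_0$ and $0<\rho_0<\rho_1<\theta(\beta)$. Put
$$a=\min\{\rho_1/3,\ (\rho_1-\rho_0)2^{-k_0}\},$$
and let $k\ge k_0$. Suppose that $\omega^+\in\mathcal D_j(k,\rho_1)$ but $\omega^-\notin\mathcal D_j(k_0,\rho_0)$. Let $S$ be the trace on $B_j$ of a cluster realizing the first event.

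Every cluster of $\omega^-$ misses at least $an$ points of $S$, and $|S|\ge3an$. So we can split $S$ into sets $S_1,S_2$, each of size at least $an$, which are not connected to each other in $\omega^-$. To do this, take for $S_1$ the largest $\omega^-$-class in $S$ if it has at least $an$ points. Otherwise, add classes until the size first reaches $an$.

For large $j$, Lemma 10 shows that the pairs in $B_j$ connected in $\omega^+$ but not in $\omega^-$ have total $J$-weight at least $a^2k/22$. The expectation of this weight is at most $C$. So the supposed event has probability at most $22C/(a^2k)$. Let $j\to\infty$ and then $k\to\infty$. This proves the claim.

We now apply Lemma 9 on $I_L\cup\{g\}$ to two families of paths, indexed by $1\le j\le L$.

*First family.* Start from the couplings of $\phi^{01}_{I_L,\beta}$. Make all couplings within $(I_L\setminus I_j)\cup\{g\}$ infinite, and add $t\delta J$ within $B_j$. Call the result $K_j(t)$, and let $h$ be the left field at $\beta$. Then $K_j(1)\le K_{j-1}(0)$. After contracting the infinite couplings,
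$$\phi^{11}_{I_j,\beta}\preceq\phi_{K_j(t)+h},\qquad\phi_{K_j(t)}\preceq\phi^{01}_{I_j,\beta+\delta}.\tag{8}$$

*Second family.* Let $\tilde K_j(t)$ equal $(\beta+2\delta)J$ within $I_{j-1}$, $(\beta+\delta+t\delta)J$ within $B_j$, $(\beta+\delta)J$ on the other pairs in $I_j$, and $0$ elsewhere. Let $\tilde h$ be the left field at $\beta+\delta$. Then $\tilde K_j(1)\le\tilde K_{j+1}(0)$. On $I_j\cup\{g\}$,
$$\phi^{10}_{I_j,\beta+\delta}\preceq\phi_{\tilde K_j(t)+\tilde h},\qquad\phi_{\tilde K_j(t)}\preceq\phi^{00}_{I_j,\beta+2\delta}.\tag{9}$$

In each family, the quantity $\int_0^1\sum_{e\subset B_j}J_e\Delta(e)\,dt$ does not depend on $L\ge j$. By Lemma 9, its sum over $j\le L$ is $O(L)$. So the two quantities are simultaneously bounded along an infinite set of $j$. For each such $j$ and each family, choose $t$ at which the integrand is at most its integral.

Along this set, the claim and (8) show that $\phi^{01}_{I_j,\beta+\delta}$ is dense. By reflection, so is $\phi^{10}_{I_j,\beta+\delta}$. The claim and (9) then show that $\nu^{I_j}_{\beta+2\delta}$ is dense. Taking $\Lambda$ large proves the proposition. ∎

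### 3.3 Percolation, without increasing $\beta$

**Proposition 12.** *If $q=1$ and $0<\rho<\theta(\beta)$, then $\liminf_{n\to\infty}p_\beta(n,\rho)=0$.*

*Proof.* Choose $\rho_0<\rho_1<\theta(\beta)$ and $\Lambda$ with $(1-2/\Lambda)\rho_0\ge\rho$. Represent the open edges of the left and right fields by independent *left marks* and *right marks* on $I_j$. In this proof, clusters do not use the ghost.

Let $0<\varepsilon\le\lambda$ be constants chosen below. Let $\Gamma_j$ be the set of pairs in $B_j$ at distance greater than $\varepsilon n$. Let $\mathbb P_{j,t}$ be the marked percolation with couplings $t\beta J$ on $\Gamma_j$ and $\beta J$ on the other pairs in $I_j$.

Let $\mathcal H$ be the event that some cluster has marks of both types and at least $\lambda n$ points in $B_j$. Call $e\in\Gamma_j$ *active* if either of the following holds:

- its endpoints lie in distinct clusters that carry a common type of mark;
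- $\omega\notin\mathcal H$ and $\omega\cup e\in\mathcal H$.

Let $W$ be the total $J$-weight of the active pairs. For left marks we apply Lemma 9, with all pair couplings not inside $I_j$ set to zero. Right marks follow by reflection, and the second condition is controlled by (7). Hence
$$\sum_{j\le L}\int_0^1\mathbb E_{j,t}W\,dt\le2E(\Lambda^L)+L/\beta\le C_0L,$$
where $C_0$ does not depend on $\varepsilon$ or $\lambda$. So for infinitely many $j$ there is $t_j$ with $\mathbb E_{j,t_j}W\le2C_0$.

Let $S$ be the set of points of $B_j$ in marked clusters. Fix $k$. By Lemma 8, with $\mathbb P_{j,1}$-probability tending to $1$,
$$S\text{ has density at least }\rho_1\text{ in each of the }2^k\text{ parts of }B_j.\tag{10}$$
Since $\sum_{e\in\Gamma_j}J_e\le nF(\varepsilon n)=O(1/\varepsilon)$, the probability that all of $\Gamma_j$ is closed stays bounded away from zero. So (10) also has probability tending to $1$ under $\mathbb P_{j,0}$, and hence under $\mathbb P_{j,t_j}$.

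Given $A>0$, choose $l$ with $\rho_1^22^l/32\ge A$. Put
$$\lambda=\rho_1^22^{-l}/24,\qquad a=\min(\lambda,\rho_1-\rho_0).$$
Choose $k$ with $a^2k/22\ge A$, and put $\varepsilon=a2^{-k}/4$.

Suppose that $j$ is large, that (10) holds, and that no cluster has $\rho_0n$ or more points in $B_j$. We show that $W\ge A$.

*Case 1: every marked cluster has fewer than $\lambda n$ points in $B_j$.* The clusters carrying one of the two types of mark cover at least $\rho_1n/2$ points of $B_j$. Tile $B_j$ by $2^l$ equal windows. By Cauchy–Schwarz, at least $\rho_1^22^{-l}n^2/4=6\lambda n^2$ ordered pairs of these points share a window. At most $3\lambda n^2$ of them lie in one cluster or at distance at most $\varepsilon n$. The others are active and have $J_e\ge\frac12 4^ln^{-2}$. Thus
$$W\ge\tfrac34\lambda4^l=\rho_1^22^l/32\ge A.$$

*Case 2: some marked cluster has at least $\lambda n$ points in $B_j$.* Choose such a cluster, with both types of mark if possible. Let $S_1$ be its trace on $B_j$, and let $S_2=S\setminus S_1$. Both sets have at least $an$ points. Every pair of $\Gamma_j$ between them is active: if the two clusters share no type of mark, then $\mathcal H$ fails and opening the pair creates it. Lemma 10 gives $W\ge a^2k/22\ge A$.

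By Markov's inequality, the $\mathbb P_{j,t_j}$-probability that no cluster has $\rho_0n$ or more points is at most $2C_0/A+o(1)$. By monotonicity the same holds at $t=1$. Since $A$ is arbitrary, the proposition follows. ∎

## 4. A finite-size criterion and the proofs of Theorems 2 and 3

**Proposition 13.** *Let $0<\beta_0\le\beta_1$ and $0<\rho_*<\rho_0$ satisfy*
$$\beta_0\rho_*^2>1,\qquad\theta(\beta_1)<\tfrac43\rho_*.\tag{11}$$
*There are $\gamma>0$ and $n_*$ with the following property. If $\beta\in[\beta_0,\beta_1]$ and $p_\beta(n_0,\rho_0)\le\gamma$ for some $n_0\ge n_*$, then $\nu_\beta^{\mathbb N}$ percolates.*

*Proof.* Call an interval $D$ of length $3n$ *crowded* if $\omega[D]$ has two distinct clusters, each with at least $2\rho_*n$ vertices. By Lemma 8 and (11), this has probability at most $e^{-cn}$ for large $n$. Choose $1<\xi<\beta_0\rho_*^2$ and $1/\xi<\kappa<1$.

We claim that for all large $n$ and $\ell$, and all $\rho\in[\rho_*,\rho_0]$,
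$$p_\beta\Big(\ell n,\ \rho\big(1-\tfrac{s+1}\ell\big)\Big)\le2\ell^2p^2+C\ell^{1-\kappa\xi}p+2\ell e^{-cn},\tag{12}$$
where $s=\lceil\ell^\kappa\rceil$ and $p=p_\beta(n,\rho)$. All constants are uniform in $\beta\in[\beta_0,\beta_1]$.

Cover $[0,2\ell n)$ by the blocks $Q_i=[in,(i+2)n)$, $0\le i\le2\ell-2$. Call $Q_i$ *good* if $\omega[Q_i]$ has a cluster with at least $2\rho n$ vertices, and choose such a cluster $C_i$ by a fixed rule. Consider three events.

(i) Some $Q_i\cup Q_{i+1}$ is crowded. This has probability at most $2\ell e^{-cn}$.

(ii) Two disjoint blocks are bad. This has probability at most $2\ell^2p^2$.

(iii) For some $i$ with $2s\le i\le2\ell-2-2s$, all of the following hold:

- $Q_i$ is bad, and $Q_{i\pm2k}$ is good for $1\le k\le s$;
- $U^-=\bigcup_{k=1}^sC_{i-2k}$ lies in one cluster of the graph induced to the left of $Q_i$;
- $U^+=\bigcup_{k=1}^sC_{i+2k}$ lies in one cluster of the graph induced to the right of $Q_i$;
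- no open edge joins $U^-$ to $U^+$.

To bound (iii), condition on all edges except those between $U^-$ and $U^+$. For large $n$, the total coupling of the remaining edges is
$$K\ge\xi\sum_{k,k'=1}^s(k+k'+1)^{-2}\ge\xi\log s-O(1).$$
Opening any set of them lowers the number of clusters by at most one. So they are all closed with conditional probability at most $qe^{-K}$. Thus (iii) has probability at most $C\ell s^{-\xi}p$.

Suppose that none of (i)–(iii) occurs. If all blocks are good, all the $C_i$ are connected. If $Q_i$ is bad, the $C_{i'}$ with $i'\le i-2$ are connected to one another, and so are those with $i'\ge i+2$. These two groups are joined when $2s\le i\le2\ell-2-2s$. In every case, one cluster contains $C_{i'}$ for all but at most $s+1$ of the $\ell$ even indices. This proves (12).

Now put
$$\ell_k=2^k\ell_0,\qquad n_{k+1}=\ell_kn_k,\qquad\rho_{k+1}=\rho_k\Big(1-\frac{\lceil\ell_k^\kappa\rceil+1}{\ell_k}\Big).$$
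Take $\ell_0$ large, $n_*=\ell_0$ and $\gamma=\ell_0^{-3}$. Then $\rho_k\ge\rho_*$ and $n_k\ge\ell_k$ for all $k$. Since $\kappa\xi>1$, induction in (12) gives $p_\beta(n_k,\rho_k)\le\ell_k^{-3}$.

The bounds on bad blocks and crowded intervals concern local events, so they also hold under $\nu^{\mathbb N}_\beta$. By Borel–Cantelli, almost surely for all large $k$, every level-$k$ block in $[0,2n_{k+1})$ is good and no union of two consecutive ones is crowded.

The chosen cluster of $[0,2n_k)$ then lies in a cluster of $[0,2n_{k+1})$ with at least $2\rho_*n_{k+1}$ vertices. Since $[0,3n_{k+1})$ is not crowded, it is connected to the chosen cluster of $[0,2n_{k+1})$. This holds for all large $k$, so there is an infinite cluster. ∎

**Proof of Theorem 2.** Let $\beta_0>\beta_c$. By (1), $\beta_0\theta(\beta_0)^2>1$. Choose $\rho_*<\rho_0<\theta(\beta_0)$ with $\beta_0\rho_*^2>1$ and $\rho_*>\frac34\theta(\beta_0)$. By right-continuity of $\theta$, (11) holds for every $\beta_1>\beta_0$ close enough to $\beta_0$.

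Proposition 11 gives arbitrarily large $n_0$ with $p_{\beta_1}(n_0,\rho_0)\le\gamma$. By Proposition 13, $\nu^{\mathbb N}_{\beta_1}$ percolates. Since $\beta_1$ can be arbitrarily close to $\beta_c$, we get $\beta_c^{\mathbb N}\le\beta_c$. ∎

**Proof of Theorem 3.** By (1), it suffices to rule out $\beta_c\theta(\beta_c)^2>1$. If this held, we could choose $\beta_0<\beta_1=\beta_c$ and $\rho_*<\rho_0<\theta(\beta_c)$ satisfying (11).

Proposition 12 gives $n_0\ge n_*$ with $p_{\beta_c}(n_0,\rho_0)<\gamma$. This finite-volume probability is continuous in $\beta$, so the inequality also holds at some $\beta\in[\beta_0,\beta_c)$. Proposition 13 then gives percolation below $\beta_c$, a contradiction. ∎

## References

[ACCN] M. Aizenman, J. T. Chayes, L. Chayes, C. M. Newman, Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models, *J. Stat. Phys.* 50 (1988).

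[AG] M. Aizenman, G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, *J. Stat. Phys.* 63 (1991).

[AN] M. Aizenman, C. M. Newman, Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models, *Comm. Math. Phys.* 107 (1986).

[Bh] D. Bhattacharya, Universal critical jump for inverse-square Ising ferromagnets, arXiv:2610.36131.

[BJÖ] N. Berger, A. Johansson, A. Öberg, Equality of the critical inverse temperatures for the one- and two-sided Dyson models, arXiv:2512.17451.

[Bo] T. Bodineau, Slab percolation for the Ising model, *Probab. Theory Related Fields* 132 (2005).

[DGT] H. Duminil-Copin, C. Garban, V. Tassion, Long-range models in 1D revisited, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024).

[GHS] R. B. Griffiths, C. A. Hurst, S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, *J. Math. Phys.* 11 (1970).

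[Gi] J. Ginibre, General formulation of Griffiths' inequalities, *Comm. Math. Phys.* 16 (1970).

[Gr] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[IN] J. Z. Imbrie, C. M. Newman, An intermediate phase with slow decay of correlations in one dimensional $1/|x-y|^2$ percolation, Ising and Potts models, *Comm. Math. Phys.* 118 (1988).

[JOP] A. Johansson, A. Öberg, M. Pollicott, Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures, *Ergodic Theory Dynam. Systems* 39 (2019).

[LP] J. L. Lebowitz, C.-E. Pfister, Surface tension and phase coexistence, *Phys. Rev. Lett.* 46 (1981).

[LY] T. D. Lee, C. N. Yang, Statistical theory of equations of state and phase transitions II, *Phys. Rev.* 87 (1952).

[MMP] A. Messager, S. Miracle-Solé, C.-E. Pfister, On classical ferromagnets with a complex external field, *J. Stat. Phys.* 34 (1984).

[NS] C. M. Newman, L. S. Schulman, One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$, *Comm. Math. Phys.* 104 (1986).

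[Ru] D. Ruelle, Statistical mechanics of a one-dimensional lattice gas, *Comm. Math. Phys.* 9 (1968).

[WLCY] Q. Wang, Z. Li, K. Chen, Z. Yao, Onset of ferromagnetic order in Ising chains, arXiv:2611.41391.
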